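\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\def\bP{{\mathbb P}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cL{{\mathcal L}}
\def\Hi{H^{\infty}}
\def\e{\varepsilon}
\def\m{\setminus}
\def\pa{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title[Localisation at infinity in any number of variables]{Localisation at infinity for real polynomials in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

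\begin{abstract}
We prove that a regular fibre of a real polynomial in $n$ variables has no atypical point at infinity if and only if the polynomial can be trivialised around it with arbitrarily small tracks in projective space. Thus every regular bifurcation value has an atypical point at infinity. When the atypical points are finite in number, the converse holds for $n\le 3$ and fails for every $n\ge 4$. For $n=3$ we also localise the bifurcation values without any finiteness assumption.
\end{abstract}

\maketitle

\section{Introduction}

Consider a non-constant polynomial $f:\bR^n\to\bR$, $n\ge2$, with fibres $X_t:=f^{-1}(t)$. A \emph{trivialisation} of $f$ at a regular value $\lambda$ is a C$^\infty$ diffeomorphism $\Phi:X_\lambda\times I\to f^{-1}(I)$, where $I=[\lambda-\delta,\lambda+\delta]$, such that $f(\Phi(x,t))=t$ and $\Phi(x,\lambda)=x$. Its \emph{tracks} are the arcs $\Phi(\{x\}\times I)$. The value $\lambda$ is \emph{typical} if a trivialisation exists, and is a \emph{bifurcation value} otherwise.

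At a regular value the obstruction lies at infinity, and one would like to find it at individual points of the hyperplane at infinity $\Hi\subset\bP^n$. For complex polynomials with isolated singularities at infinity this was done by Siersma and Tib\u{a}r \cite{ST} and by Parusi\'nski \cite{Pa}. For two real variables, building on the vanishing and splitting phenomena studied in \cite{TZ,CP,JT}, Dias, Joi\c{t}a and Tib\u{a}r proved the following.

\smallskip
\noindent\textbf{Theorem} \cite[Theorem 1.1]{DJT}. \emph{For $n=2$, the regular bifurcation values are exactly the regular values $\lambda$ for which $f$ has vanishing or splitting at some point $(p,\lambda)$, $p\in\Hi$.}
\smallskip

The exact criteria known to us for $n>2$ are global. Ishikawa and Nguyen treat $2$-dimensional fibres by means of the Euler characteristic and the connected components \cite{IN2}, and they characterise the Serre fibration property in all dimensions \cite{IN1}. Grandjean \cite{Gr} gives a sufficient condition for triviality when the singularities at infinity are strongly isolated.

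We determine here how far localisation extends. We call $(p,\lambda)$ an \emph{atypical point at infinity} if $f$ is not locally trivial there (Definition \ref{d:atyp}), and we extend vanishing and splitting to all homotopy groups (Definition \ref{d:vs}). These local notions turn out to detect the following global property.

\begin{definition}
A regular value $\lambda$ is \emph{uniformly typical} if for every $\e>0$ there is a trivialisation at $\lambda$, over an interval depending on $\e$, all of whose tracks have diameter $<\e$ in $\bP^n$.
\end{definition}

\begin{theorem}[Localisation at infinity]\label{t:main}
Let $n\ge2$. For a regular value $\lambda$ of $f$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\lambda$ is uniformly typical;
\item[(b)] no point $(p,\lambda)$, $p\in\Hi$, is atypical.
\end{enumerate}
They imply, and for $n\ne5$ are equivalent to:
\begin{enumerate}
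\item[(c)] $f$ has neither vanishing nor splitting at any point $(p,\lambda)$, $p\in \Hi$.
\end{enumerate}
In particular, every regular bifurcation value has an atypical point at infinity.
\end{theorem}

Nothing is assumed here about the singularities at infinity. The next two theorems settle when the word ``uniformly'' may be dropped. The first one contains the theorem of \cite{DJT}, because for $n=2$ a fibre has only finitely many atypical points.

\begin{theorem}\label{t:three}
Let $n\le3$ and let $\lambda$ be a regular value. Let $Z\subset\Hi$ be a compact semialgebraic set containing all $p$ such that $f$ has vanishing or splitting at $(p,\lambda)$, for instance the closure of the set of these points. Then $\lambda$ is a bifurcation value if and only if $f$ has vanishing or splitting at $(Z_i,\lambda)$ for one of the finitely many connected components $Z_i$ of $Z$.

If $\lambda$ has only finitely many atypical points at infinity, then it is a bifurcation value if and only if it has at least one.
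\end{theorem}

The finiteness in the last assertion is needed for $n=3$, see Example \ref{ex:3}. In more variables it no longer helps, in contrast with the complex case.

\begin{theorem}\label{t:ex}
For every $n\ge4$ there is a polynomial $f:\bR^n\to\bR$ for which $0$ is a typical regular value having exactly one atypical point $(p,0)$. It satisfies the Malgrange condition at $(q,0)$ for all $q\in\Hi\m\{p\}$.
\end{theorem}

The difficulty in Theorem \ref{t:main} is that the local trivialisations come with no compatibility, and patching their vector fields may destroy completeness. We use instead the cobordism cut out of a nearby fibre by two large spheres, an idea which goes back to L\^e and Ramanujam \cite{LR} and to King \cite{Ki}. In \S\ref{s:def} we show that (c) makes it a controlled $h$-cobordism, in the sense of \cite{Qu}. In \S\ref{s:proof} we construct the trivialisation, by radial engulfing for $n\ge6$ and by $3$-manifold topology for $n\le5$. We do not know whether (c) implies (a) when $n=5$. Theorems \ref{t:three} and \ref{t:ex} are proved in \S\ref{s:sharp}.

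\section{Atypical points at infinity in $n$ variables}\label{s:def}

From now on $\lambda=0$ is a regular value, and $T_\delta:=f^{-1}([-\delta,\delta])$, with $\delta$ so small that $T_\delta$ contains no critical point. The distance on $\bP^n$ is the sine of the angle, and all diameters and displacements refer to it. We write $B_\e(Z)$ for the closed $\e$-neighbourhood of $Z\subset\bP^n$, $|x|$ for the Euclidean norm, and $S_R:=\{|x|=R\}$. The letter $C$ stands for constants depending only on $n$. For Hardt's triviality theorem, triangulations and the semialgebraic Sard theorem we refer to \cite[Chapter 9]{BCR}.

\subsection{Local triviality, vanishing and splitting}

A \emph{box} is the image $N$ of a proper smooth embedding $\Phi:N_0\times[-\delta,\delta]\to\bR^n$ with $f(\Phi(x,t))=t$ and $\Phi(x,0)=x$. Here $N_0\subset X_0$ is a closed semialgebraic subset, possibly empty, which is a smooth codimension $0$ submanifold with boundary.

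\begin{definition}\label{d:atyp}
Let $p\in\Hi$. We say that $f$ is \emph{locally trivial} at $(p,0)$ if for all small enough $0<\e<\e'$ there are $\delta>0$ and a box $N$ over $[-\delta,\delta]$ with
\[ B_\e(p)\cap T_\delta\subset N\subset B_{\e'}(p). \]
Otherwise $(p,0)$ is an \emph{atypical point at infinity}.
\end{definition}

This is a closed-neighbourhood variant of the local triviality at infinity considered in \cite{Ti}. It holds in particular if the Milnor tubes $B_\e(p)\cap T_\delta$, $0<\delta\ll\e\ll1$, are trivial fibrations of manifolds with boundary.

\begin{remark}\label{r:malg}
The \emph{Malgrange condition} at $(p,0)$ asks that $|x|\,|\grad f(x)|$ be bounded away from $0$ for $x$ near $p$ and $f(x)$ near $0$. It implies local triviality. Indeed, the field $\grad f/|\grad f|^2$ then has Euclidean length $O(|x|)$. So it has bounded speed in $\bP^n$ and changes $\log|x|$ at a bounded rate. Its flow, applied for a short time to $X_0\cap B_e(p)$ with generic $e\in\,]\e,\e'[$, gives the box.

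The condition holds wherever the top degree form of $f$ has non-zero gradient. For $n=2$ this excludes only finitely many points $p$.
\end{remark}

For $R<R'$ we set
\[ Y:=X_t\cap\{|x|\ge R\},\quad W:=Y\cap\{|x|\le R'\},\quad \pa_0W:=X_t\cap S_R,\quad \pa_1W:=X_t\cap S_{R'}. \]
A statement holds \emph{eventually} if it holds for all large $R$, for all $t\ne0$ small enough in terms of $R$, and for all $R'$ large enough in terms of $R$ and $t$. For instance, $W$ is eventually a compact smooth $(n-1)$-manifold with boundary $\pa_0W\sqcup\pa_1W$.

For a compact semialgebraic set $E\subset\bP^n$, let $W_E:=W\cap E$ and $\pa_jW_E:=\pa_jW\cap E$. We call $W_E$ an \emph{$h$-cobordism} if both inclusions $\pa_jW_E\subset W_E$ are homotopy equivalences. Equivalently, both $\pa_jW_E$ are strong deformation retracts of $W_E$. The empty set is allowed.

\begin{definition}\label{d:vs}
Let $Z\subset\Hi$ be compact semialgebraic, for instance a point, and let $B=B_\e(Z)$. We say that $f$ has \emph{vanishing} (respectively \emph{splitting}) at $(Z,0)$ if for all small $\e$, eventually for one sign of $t$, one of the maps
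\[ \pi_k(\pa_jW_B)\to\pi_k(W_B),\qquad j=0,1,\quad k\ge0, \]
fails to be surjective (respectively injective). All base points are considered.
\end{definition}

By Hardt's theorem the triples $(W_B,\pa_0W_B,\pa_1W_B)$ have finitely many topological types, each occurring on a semialgebraic set of parameters. The type therefore stabilises for each sign of $t$. So the absence of vanishing and splitting means that \emph{for all small $\e$, $W_B$ is eventually an $h$-cobordism}. Taking $p$ as a further parameter, we see that the points with vanishing or splitting form a semialgebraic set.

\begin{remark}
Let $n=2$ and $Z=\{p\}$. Then $X_t\cap B\cap\{|x|\le R\}$ consists of arcs from $\pa B$ to $S_R$, and $W_B$ is a compact curve with boundary $\pa_0W_B\sqcup\pa_1W_B$. It is an $h$-cobordism unless a component has both ends on $\pa_0W_B$, or a component misses $\pa_0W_B$. These are the splitting and the vanishing loop of \cite{DJT}.
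\end{remark}

\subsection{Generic levels}

\begin{lemma}\label{l:generic}
Let $r:\bP^n\to\bR^k$ be continuous and semialgebraic. There is a non-zero polynomial $q$ on $\bR^k$ such that, over any compact cube $J$ on which $q$ has no zero, the restriction of $r$ to $(W,\pa_0W,\pa_1W)$ is eventually topologically trivial. If $r$ is smooth, we may also require that $J$ eventually consists of regular values of $r_{|W}$ and $r_{|\pa W}$.
\end{lemma}

\begin{proof}
Apply the theorems of Hardt and Sard to the map $(x,R,t,R')\mapsto(R,t,R',r(x))$, $x\in W$. We obtain a non-zero polynomial $Q=\sum q_{ijl}(c)R'^{\,i}t^jR^l$ such that the conclusions hold whenever $Q(R,t,R',\cdot)$ has no zero in $J$. Among the non-zero coefficients choose $i$ maximal, then $j$ minimal, then $l$ maximal, and put $q:=q_{ijl}$. Eventually $Q/(R'^{\,i}t^jR^l)$ is as close to $q$ as we wish, uniformly on $J$.
\end{proof}

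Call a compact semialgebraic set $E\subset\bP^n$ \emph{stable} if it has a compact semialgebraic neighbourhood $E'$ such that eventually there is a retraction $W_{E'}\to W_E$ taking $\pa_jW_{E'}$ into $\pa_jW_E$ for $j=0,1$. Clearly $\bP^n$ is stable. By Lemma \ref{l:generic} with $k=1$, so are $\{r\le c\}$, $\{r=c\}$ and $\{r\ge c\}$ for all but finitely many $c$.

\begin{lemma}\label{l:box}
Let $N$ be a box over $[-\delta,\delta]$.
\begin{enumerate}
\item[(i)] Eventually $N\cap Y$ is diffeomorphic to $L\times[0,\infty[$, where $L\times\{0\}=N\cap Y\cap S_R$ is a compact manifold with boundary.
\item[(ii)] If $E$ is stable and $E\cap T_\delta\subset N\subset E'$, then $W_E$ is eventually an $h$-cobordism.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $|x|$ has finitely many critical values on $N_0$ and on $\pa N_0$, so $N_0\cap\{|x|\ge R\}$ is such a product for large $R$. Since $\Phi$ is proper, the sets $\{x\in N_0: |\Phi(x,t)|\ge R\}$ differ, for small $t$, by a compactly supported isotopy of $N_0$.

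(ii) Fix $R$ and $t$. By Hardt's theorem, $|x|$ is a trivial fibration on the pair $(Y\cap E',Y\cap E)$ over $[R',\infty[$ for large $R'$. Together with stability, this gives a retraction $\pi:Y\cap E'\to W_E$ which sends the points with $|x|=R$ into $\pa_0W_E$ and those with $|x|\ge R'$ into $\pa_1W_E$. Sliding down the rays of $L\times[0,\infty[$ and applying $\pi$ deforms $W_E$ onto $\pa_0W_E$.

Next choose $R''\ge R'$ so that the forward rays from $N\cap Y\cap S_{R''}$ stay in $\{|x|\ge R'\}$, and let $W''$ be defined with $R''$ in place of $R'$. Then $\pi:(W''_E,\pa_1W''_E)\to(W_E,\pa_1W_E)$ is a homotopy equivalence of pairs. Sliding up the rays shows that it is homotopic, as a map of pairs, to a map into $\pa_1W_E$. Hence $\pa_1W_E\subset W_E$ is a homotopy equivalence.
\end{proof}

Taking for $E$ a small ball, or $E=\bP^n$ and $N=T_\delta$, we obtain:

\begin{corollary}\label{c:box}
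If $f$ is locally trivial at $(p,0)$, it has neither vanishing nor splitting there. If $0$ is typical, then $W$ is eventually an $h$-cobordism. \qed
\end{corollary}

\subsection{Gluing the local deformations}

\begin{lemma}\label{l:glue}
Let $E\subset\bP^n$ be compact semialgebraic. Suppose that there is neither vanishing nor splitting at the points of $\Hi$ in some neighbourhood of $E$. Let $\e>0$ and $j\in\{0,1\}$. Then eventually $W_E$ can be deformed within $W$ into $\pa_jW$, keeping $\pa_jW_E$ fixed, with tracks of diameter $<\e$. If $E$ is stable, then $W_E$ is eventually an $h$-cobordism.
\end{lemma}

\begin{proof}
We may take $\e$ so small that $A:=\Hi\cap B_{\e}(E)$ has no point with vanishing or splitting. Put $\e_{n-1}:=\e$. Given $\e_k$ with $k\ge0$, cover $A$ by the interiors of a finite family $\mathcal U_k$ of balls $B$ of diameter $<\e_k$ for which $W_B$ is eventually an $h$-cobordism. Choose $\e_{k-1}<\e_k$ so that every set of diameter $<4\e_{k-1}$ meeting $A$ lies in one of these balls. Eventually all these finitely many $W_B$ are $h$-cobordisms, and every point of $W_E$ is within $\e_{-1}$ of $A$.

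Triangulate $(W_E,\pa_jW_E)$ with mesh $<\e_{-1}$. Suppose the deformation is defined on the $(k-1)$-skeleton, and that the total track of each simplex has diameter $<\e_{k-1}$. Let $\sigma$ be a $k$-simplex not contained in $\pa_jW_E$. The union of $\sigma$, the track of $\pa\sigma$ and a nearby point of $A$ has diameter $<4\e_{k-1}$, so it lies in some $B\in\mathcal U_k$. As $W_B$ deformation retracts onto $\pa_jW_B$, the deformation extends over $\sigma$ within $W_B$. This completes the induction.

If $E$ is stable, take $\e$ so small that the deformation stays in $W_{E'}$, and compose it with the retraction onto $W_E$.
\end{proof}

\section{From local to global: proving Theorem \ref{t:main}}\label{s:proof}

Assume (a) and let $\e<\e'$. A trivialisation with small enough tracks, restricted to $X_0\cap B_e(p)$ for a generic $e\in\,]\e,\e'[$, yields a box as in Definition \ref{d:atyp}. So (a) implies (b), and (b) implies (c) by Corollary \ref{c:box}. For the converses we use the following notion.

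\begin{definition}
We say that $Y$ is \emph{$\e$-compressible} if for every compact $K\subset Y$ and every neighbourhood $O$ of $\pa Y$ there is a diffeomorphism of $Y$, with compact support in $Y\m\pa Y$, which takes $K$ into $O$ and moves all points by less than $\e$.
\end{definition}

\subsection{Choice of a grid}\label{ss:grid}

An \emph{$\e$-grid} is a finite family of balls $\{r_i\le c_i\}$, where $r_i=\dist(\cdot,p_i)^2$, of diameter $<\e$, whose interiors cover $\bP^n$, and with generic $(c_i)$. Generic means that the conclusions of Lemma \ref{l:generic} hold near these values for every subfamily of the $r_i$, and that $X_0$ and the \emph{walls} $\{r_i=c_i\}$ cross normally in $\bR^n$.

A \emph{face} is a set obtained by imposing, for each $i$, one of the conditions $r_i\le c_i$, $r_i=c_i$, $r_i\ge c_i$. Faces have diameter $<\e$. A vector field is \emph{adapted} if it is tangent to all the walls. Each orbit of an adapted field lies in a face.

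By Lemma \ref{l:generic} and a partition of unity, there is $\kappa>0$ such that $W$ eventually carries vector fields $v_i$, tangent to $\pa W$, with
\[ dr_j(v_i)=\delta_{ij}\quad\text{wherever } |r_i-c_i|\le2\kappa \text{ and } |r_j-c_j|\le2\kappa. \]
This has two consequences.

\smallskip
\noindent(G1) \emph{Faces are stable.} Define $E'$ by relaxing each condition by $\kappa$, and retract along $v_1,v_2,\dots$ in turn.

\smallskip
\noindent(G2) \emph{The set $\Sigma:=W\cap\bigcup_i\{|r_i-c_i|\le\kappa\}$ can be carried into any neighbourhood of the union of the walls by a diffeomorphism of $W$ preserving the faces, $\pa_0W$ and $\pa_1W$.} Use the flow of $-\sum_i\chi(r_i-c_i)\,(r_i-c_i)\,v_i$, where $\chi\ge0$ equals $1$ on $[-\kappa,\kappa]$ and has support in $]-2\kappa,2\kappa[$.

\smallskip
Call $\{R\le|x|\le R+3\}$ the \emph{shell}. For large $R$, and $\delta$ small in terms of $R$, there are the following adapted vector fields.

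\smallskip
\noindent(V1) A field $\nu$ with $df(\nu)=0$ and $d|x|(\nu)=1$ on the part of $T_\delta$ in the shell. For any $R_1>R$, such a field also exists on $T_{\delta_1}\cap\{R\le|x|\le R_1\}$ if $\delta_1$ is small enough.

\noindent(V2) A field $\tau$ on $T_\delta\cap\{|x|\le R+3\}$ with $df(\tau)=1$, tangent to the spheres of the shell.

\noindent(V3) A field $\tau'$ on $T_\delta\m X_0$ with the same two properties, whose flow trivialises $f$ over $[-\delta,0[$ and over $]0,\delta]$.

\smallskip
To see this, let $M$ be $\bR^n$ or an intersection of walls in $\bR^n$. For small $\delta$, $f$ is a submersion on $M\cap T_\delta$. For large $R$, the map $(f,|x|):M\to\bR^2$ is a submersion along $M\cap X_0\cap\{|x|\ge R\}$. This gives (V1) and (V2) by compactness and a partition of unity. The critical values $(t,\rho)$ of $(f,|x|)_{|M}$ are zeros of a non-zero polynomial, whose leading coefficient in $\rho$ does not vanish for $0<|t|\le\delta$ if $\delta$ is small. So $\tau'$ can be chosen tangent to all large spheres, locally uniformly in $t\ne0$. This gives (V3).

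\subsection{From compressions to a trivialisation}

We shall use the following construction repeatedly. Let $\zeta$ be a vector field tangent to the fibres, defined on an open subset of $Y$ or of $T_\delta\cap\{|x|\ge R\}$. Suppose that all its backward orbits reach $S_R$, and that $d|x|(\zeta)>0$ where $|x|\le b$. Let $K$ be a compact subset of its domain and let $R\le a<b$. Multiply $\zeta$ by a compactly supported non-negative function which vanishes near $\{|x|\le a\}$ and equals $1$ on the backward orbits of $K$ as long as they stay in $\{|x|\ge(a+b)/2\}$. Then flow backwards for a long time. We call the resulting diffeomorphism a \emph{push of $K$ along $\zeta$}. It takes $K$ into $\{|x|<b\}$, maps $\{|x|<b\}$ into itself, is the identity near $\{|x|\le a\}$, and moves points along backward orbits only.

The next lemma is an infinite repetition argument of the kind used in \cite{St}, arranged so that the displacements do not add up.

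\begin{lemma}\label{l:infinite}
Let $M$ be $X_t$ or $T_\delta$, let $M(a):=M\cap\{|x|\le a\}$, and let $\alpha<\beta$. Suppose that for all $\alpha\le a<b<\beta$ and all compact $K\subset M$ there is a compactly supported diffeomorphism $h$ of $M$ which preserves $f$, moves points by less than $\e$, is the identity on $M(a)$, and takes $K$ into $M(b)$. Then there is a diffeomorphism $H:M\to M\cap\{|x|<\beta\}$ which preserves $f$, moves points by less than $2\e$, and is the identity on $M(\alpha)$.
\end{lemma}

\begin{proof}
Let $\alpha=a_1<a_2<\cdots$ tend to $\beta$. Choose inductively a compact set $K_j$ containing $M(j)$ and the supports of $h_1,\dots,h_{j-1}$, and then $h_j$ for the data $(a_j,a_{j+1},K_j)$. Put $H_j:=h_j\circ\cdots\circ h_1$.

Since $H_{j-1}(K_j)=K_j$, we have $H_j(K_j)\subset M(a_{j+1})$, and there all later $h_i$ are the identity. So the sequence $H_j$ is stationary on compact sets, and its limit $H$ is an injective local diffeomorphism into $M\cap\{|x|<\beta\}$. It is onto, because $H(H_{j-1}^{-1}(y))=y$ for $y\in M(a_j)$. Finally, if $h_j$ is the first map which moves $x$, then $x\in K_{j+1}$, and so $H(x)=h_{j+1}(h_j(x))$.
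\end{proof}

\begin{proposition}\label{p:triv}
If $Y$ is eventually $\e$-compressible, then $f$ has a trivialisation at $0$ with tracks of diameter $<C\e$.
\end{proposition}

\begin{proof}
Fix an $\e$-grid. Fix $R$ and $\delta$ such that (V1)--(V3) hold and $Y$ is $\e$-compressible for $t=\pm\delta$.

For $R\le a\le R+2$, sliding along $\nu$ in the shell identifies $Y$ with $X_{\pm\delta}\cap\{|x|\ge a\}$ and preserves the faces. So the latter set is $3\e$-compressible, and Lemma \ref{l:infinite} applies to $X_{\pm\delta}$ with $\alpha=R+1$ and $\beta=R+2$. Pull $\nu$ back by the resulting diffeomorphism, and transport it to the other fibres by the flow of $\tau'$. We get a field $\zeta$ on $(T_\delta\m X_0)\cap\{|x|\ge R\}$, tangent to the fibres, with $d|x|(\zeta)=1$ for $|x|\le R+1$. Its backward orbits reach $S_R$ and have diameter $<C\e$.

Now let $R\le a<b<R+1$ and let $K\subset T_\delta\cap\{R\le|x|<R_1\}$ be compact. Take $\delta_1$ as in (V1). First push $K\cap T_{\delta_1/2}$ along $\nu$, and then push the image of $K\cap\{|f|\ge\delta_1/2\}$ along $\zeta$. This verifies the hypothesis of Lemma \ref{l:infinite} for $M=T_\delta$, $\alpha=R$ and $\beta=R+1$. We obtain a diffeomorphism $T_\delta\to T_\delta\cap\{|x|<R+1\}$ which preserves $f$ and moves points by less than $C\e$. Its target is trivialised by the flow of $\tau$, with tracks contained in faces.
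\end{proof}

\subsection{Six or more variables}

We need two results from the topology of manifolds.

\smallskip
\noindent\textbf{Radial engulfing} \cite{Bi,Wr}, see also \cite[\S3.3]{DV}. \emph{Let $M$ be a PL $m$-manifold without boundary, endowed with a metric, and let $U\subset M$ be open. Suppose that for every closed subset $Q$ of $M$ contained in $U$, one can deform $M$ into $U$, keeping $Q$ fixed, with tracks of diameter $<\e$. Then every compact subpolyhedron of dimension $\le m-3$ is contained in $h(U)$, for some end map $h$ of a compactly supported ambient isotopy with tracks of diameter $<c_m\e$. The constant $c_m$ depends only on $m$.}

\smallskip
\noindent\textbf{Smoothing} \cite[Proposition 3 and \S5]{Mu}. \emph{On a smooth manifold of dimension $\ge5$, a homeomorphism isotopic to the identity with compact support in the interior is a uniform limit of diffeomorphisms with compact support in the interior.}

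\begin{proposition}\label{p:high}
If $n\ge6$ and {\rm(c)} holds, then for every $\e>0$, $Y$ is eventually $C\e$-compressible.
\end{proposition}

\begin{proof}
We run Stallings' two-sided engulfing \cite{St} with control. Let $m=n-1\ge5$. Given $K$ and $O$, take $R'$ so large that $K\subset W\m\pa_1W$. By Lemma \ref{l:glue} with $E=\bP^n$, there are strong deformation retractions of $W$ onto $\pa_0W$ and onto $\pa_1W$ with tracks of diameter $<\e$.

Give $W$ its PL structure. Choose disjoint thin open collars $U_j$ of $\pa_jW$, with collar lines of diameter $<\e$, such that $U_0\subset O$ and $U_1\cap K=\emptyset$. Let $A_j\subset U_j$ be closed subcollars. Triangulate $W$ with mesh $<\e$ so that the $A_j$ are subcomplexes.

Let $P_0$ be the union of $A_0$ and the $2$-skeleton of the closure of $W\m(A_0\cup A_1)$. Let $P_1$ be the union of the simplices of the barycentric subdivision which miss $P_0$. Then $\pa_jW\subset P_j$, and $P_j\m A_j$ has dimension $\le m-3$ and stays away from the other boundary $\pa_{1-j}W$.

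The hypothesis of radial engulfing holds, with $C\e$ in place of $\e$, for $M_j=\Int W\m A_j$ and $U_j\cap M_j$. Indeed, $Q$ lies in a closed subcollar of $U_j$. The part of $W$ beyond this subcollar is identified with $W$ by sliding along short collar lines, so it deforms onto the edge of the subcollar with small tracks. This deformation can be pushed slightly off $\pa_{1-j}W$. We engulf the part of $P_j$ outside a slightly enlarged $A_j$, keeping the enlarged collar fixed (that is, we apply the theorem with this collar in place of $A_j$). We obtain homeomorphisms $h_j$ with $h_j(U_j)\supset P_j$, moving points by less than $C\e$.

Every simplex of the barycentric subdivision is the join of its parts in $P_0$ and in $P_1$. Stretching along the join lines gives a homeomorphism $\theta$, preserving each simplex and equal to the identity near $P_0\cup P_1$, such that $\theta h_0(U_0)\cup h_1(U_1)=W$. Then $h_0^{-1}\theta^{-1}h_1$ takes $K\subset W\m U_1$ into $U_0$. It moves points by less than $C\e$, and it is isotopic to the identity with compact support in $\Int W$. A close smooth approximation is the required diffeomorphism.
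\end{proof}

\subsection{At most five variables}

\begin{lemma}\label{l:low}
Assume {\rm(c)} and fix a grid. Eventually there is an adapted vector field $\zeta$, transverse to $\pa W$, all of whose orbits run from $\pa_0W$ to $\pa_1W$, and which is defined on all of $W$ if $n\le4$, and on an open neighbourhood of $\Sigma$ in $W$ if $n=5$.
\end{lemma}

\begin{proof}
By (G1) and Lemma \ref{l:glue}, $W_E$ is eventually an $h$-cobordism for each face $E$. It is a compact manifold with corners. It is orientable, being cut out of $\bR^n$ by regular equations and inequalities. If its dimension is $0$, then it misses $\pa W$ and so is empty.

We construct $\zeta$ near the $W_E$ of dimension $1$, $2$ and $3$ in turn. Suppose it is defined near those of lower dimension. It then gives a product structure on the side boundary of $W_E$, which is their union within $W_E$. Now a compact orientable $h$-cobordism of dimension $\le3$ with product side boundary is a product. In dimension $\le2$ this follows from the classification of curves and surfaces. In dimension $3$ it follows from \cite[Theorem 10.2]{He} and Perelman's proof of the Poincar\'e conjecture \cite{MT}.

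The product structure can be made to agree with the given one near the side boundary. This is because the side boundary consists of arcs or annuli, and a diffeomorphism of an arc or annulus fixing one end pointwise is isotopic to the identity relative to that end. So $\zeta$ extends over $W_E$, and then to an adapted field near $W_E$. Nearby orbits still cross from $\pa_0W$ to $\pa_1W$.

For $n\le4$ this defines $\zeta$ everywhere. For $n=5$ it defines $\zeta$ on an invariant neighbourhood of the walls, and we pull it back by a diffeomorphism from (G2).
\end{proof}

\begin{proposition}\label{p:low}
Suppose that $n\le4$ and {\rm(c)} holds, or that $n=5$ and {\rm(b)} holds. Then for every $\e>0$, $Y$ is eventually $C\e$-compressible.
\end{proposition}

\begin{proof}
For $n\le4$, fix an $\e$-grid, take $R'$ so large that $K\subset W\m\pa_1W$, and push $K$ along the field of Lemma \ref{l:low}.

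Let $n=5$. For each $p\in\Hi$ take an open ball centred at $p$, of diameter $<\e$, with radius in the range of Definition \ref{d:atyp}. We apply the Besicovitch covering theorem \cite[\S2.8]{Fe}, whose proof works equally for open balls, and then compactness. We find that $\Hi$ is covered by finitely many of these balls, which split into at most $C$ families of disjoint balls. Shrink them slightly, so that they still cover $\Hi$, have generic radii, and have disjoint closures within each family. Denote them by $\{r_i<c_i\}$, $1\le i\le l$, and complete them to an $\e$-grid. Take $\kappa$ in \S\ref{ss:grid} so small that the balls $\{r_i\le c_i+\kappa\}$ of each family are disjoint.

By (b) there are boxes $N_i$ with
\[ \{r_i\le c_i\}\cap T_\delta\subset N_i\subset\{r_i\le c_i+\kappa\},\qquad 1\le i\le l. \]
Eventually they cover $Y$. Lemma \ref{l:box}(i) gives vector fields $\zeta_i$ along the rays of $N_i\cap Y\cong L_i\times[0,\infty[$. The side boundaries $\pa L_i\times[0,\infty[$ meet $W$ only inside $\Sigma$.

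Given $K$ and $O$, take $R'$ with $K\subset W\m\pa_1W$. Since (b) implies (c), we have the field $\zeta$ of Lemma \ref{l:low}. Let $\widehat\Sigma$ be the compact union of its orbits through $\Sigma$, and restrict $\zeta$ to a small invariant neighbourhood of $\widehat\Sigma$. Choose $b>R$ so close to $R$ that $Y\cap\{|x|\le b\}\subset O$, and that $\zeta$ and all the $\zeta_i$ increase $|x|$ on this set.

First push $K\cap\widehat\Sigma$ along $\zeta$. The other points of $K$ stay in $W\m\widehat\Sigma$. So the part $K'$ of the image of $K$ lying in $\{|x|\ge b\}$ is a compact subset of $W\m\Sigma$, and it misses all the side boundaries. We can therefore push the whole of $K'\cap N_1$ along $\zeta_1$, with support in $N_1$ and away from its side boundary. This does not move $K'\m N_1$. We continue with the remaining points and the other boxes, one family after another.

Every push maps $\{|x|<b\}$ into itself, so the composition takes $K$ into $O$. The pushes of one family have disjoint supports of diameter $<\e$. Hence the total displacement is less than $C\e$.
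\end{proof}

\subsection{End of the proof of Theorem \ref{t:main}}
Propositions \ref{p:triv}, \ref{p:high} and \ref{p:low} show that (c) implies (a) for $n\ne5$, and that (b) implies (a) for $n=5$. Together with (a)$\Rightarrow$(b)$\Rightarrow$(c), this proves the theorem. \qed

\section{When atypical points force a bifurcation}\label{s:sharp}

\subsection{Proving Theorem \ref{t:three}}

If $Z$ is empty, Theorem \ref{t:main} applies. Otherwise let $r:=\dist(\cdot,Z)$ and let $\e$ be small, so that $\{r\le\e\}$ is the disjoint union of the sets $B_i:=B_\e(Z_i)$. By Lemmas \ref{l:generic} and \ref{l:glue}, $W_{\{r\ge\e\}}$ and $W_{\{r=\e\}}$ are eventually $h$-cobordisms. The Mayer--Vietoris sequence then gives
\begin{equation}\label{eq:sum}
H_*(W,\pa_jW)\cong\bigoplus_iH_*(W_{B_i},\pa_jW_{B_i}),\qquad j=0,1.
\end{equation}

By Lemma \ref{l:generic}, replacing $B_i$ by a slightly larger open neighbourhood does not change these pairs up to homotopy. So each pair in \eqref{eq:sum} is equivalent to a manifold of dimension $\le2$ together with a union of its boundary components. Suppose that such a pair has zero homology. Then each component of the manifold has non-empty boundary and first Betti number $\le1$, so it has the homotopy type of a point or a circle, and the inclusion is a homotopy equivalence. Therefore $W$ is an $h$-cobordism if and only if all the $W_{B_i}$ are.

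If $0$ is typical, then $W$ is eventually an $h$-cobordism by Corollary \ref{c:box}. Conversely, if $W$ is eventually an $h$-cobordism, then it is a product, since $\dim W\le2$. So $Y$ is $2$-compressible, as $\bP^n$ has diameter $1$, and $0$ is typical by Proposition \ref{p:triv}. This proves the first assertion.

Suppose now that the atypical points form a finite set. By Corollary \ref{c:box} we may take this set as $Z$. If $0$ is typical, the first assertion shows that (c) holds, and then $Z$ is empty by Theorem \ref{t:main}. If $0$ is a bifurcation value, then $Z$ is non-empty by the same theorem. \qed

\begin{example}\label{ex:3}
Let $f=x_3\big((x_1x_2-1)^2+x_2^2\big)$. The map $(x_1,x_2,f)$ is a diffeomorphism of $\bR^3$, so $0$ is typical. For $c\ne0$ and $\rho\to\infty$, the points $(\rho,1/\rho,c\rho)$ satisfy $f=c/\rho\to0$ and tend to $p_c=[1:0:c:0]$. This point is not in the closure of $X_0=\{x_3=0\}$, so every box close to it is empty. Hence all the points $(p_c,0)$, $c\neq0$, are atypical.
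\end{example}

\subsection{Proving Theorem \ref{t:ex}}

Formula \eqref{eq:sum} holds for all $n$. An isolated atypical point over a typical value is therefore invisible to ordinary homology. In our example a $1$-handle and a $2$-handle escape to the same point $p$. They meet three times. They cancel in the whole fibre, by the classical light bulb trick, but they do not cancel near $p$.

On $\bR^4$, with coordinates $(x_1,x_2,x_3,w)$, we set
\begin{gather*}
\omega=1+w^2,\qquad s=\omega x_1-3,\qquad \xi=\omega x_2,\qquad \eta=\xi-s^3+s,\\
D=(4s^2-1)^2+(2\xi+s)^2,\qquad \sigma=\omega(D+x_1^2),\qquad y=\sigma x_3.
\end{gather*}
Since $\sigma>0$, the functions $(s,\xi,y,w)$ are global smooth coordinates. Define
\begin{gather*}
g_+=\xi^2+\frac{9-s^2}{\omega},\qquad g_-=-\eta^2+\frac{1+s^2}{\omega},\qquad \Delta=g_+-g_-,\\
\varphi(y)=y^2(3-2y),\qquad F=g_+-\Delta\,\varphi(y),\qquad f=F+|u|^2,\quad u\in\bR^{n-4}.
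\end{gather*}
Then $f$ is a polynomial on $\bR^n$. Indeed, $9-s^2=\omega x_1(6-\omega x_1)$, the function $\omega\Delta$ is a polynomial, and $\omega$ divides $y$. Let $p\in\Hi$ be the direction of the $w$-axis.

We have $\Delta=\xi^2+\eta^2+(8-2s^2)/\omega$ and $\xi^2+\eta^2\ge s^2(s^2-1)^2/2$. Treating $s^2\le3$ and $s^2\ge3$ separately, we get $\Delta\ge2/\omega$. Since $F_y=-6\Delta y(1-y)$, the function $y\mapsto F$ increases from $-\infty$ to $g_+$ for $y\le0$, decreases to $g_-$ on $[0,1]$, and increases to $+\infty$ for $y\ge1$. The critical values of $F$ and of $f$ are thus those of $g_+$ and $g_-$, namely $9$ and $1$.

Note that $D$ vanishes exactly at the two points $(s,\xi)=\pm(\frac12,-\frac14)$, where $\xi^2=\frac1{16}$ and $\eta^2=\frac1{64}$. We call them the \emph{punctures}.

\medskip
\noindent\textbf{The value $0$ is typical.}
We use the theorem of Palmeira and Meigniez \cite[Corollary 31]{Me}: \emph{a surjective submersion whose fibres are all diffeomorphic to $\bR^k$ is a locally trivial fibration.}

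Let $|t|<1$, and consider in the $(s,\xi,w)$-space the sets
\begin{align*}
A&=\{g_+\ge t\}=\{s^2+tw^2\le\omega\xi^2+9-t\},\\
V&=\{g_-\ge t\}=\{\omega\eta^2+tw^2\le s^2+1-t\}\subset\Int A.
\end{align*}
The parts of $F^{-1}(t)$ where $y\le0$, $0\le y\le1$ and $y\ge1$ project homeomorphically onto $A$, $A\m\Int V$ and $\bR^3\m\Int V$. Let $\ell$ be the line $\{\eta=w=0\}$ if $t>0$, and the plane $\{\eta=0\}$ if $t\le0$. Both $V\m\ell$ and $\bR^3\m\Int V$ are products $\pa V\times[0,\infty[$. Hence $F^{-1}(t)$ is homeomorphic to $\widehat A\m\ell$, where $\widehat A=\{z^2=g_+-t\}$ is the double of $A$, and $\ell$ is placed in the half $z>0$.

If $t>0$, then $\widehat A\cong S^2\times\bR$. Its half $\{w\ge0\}$ is a closed $3$-ball minus two boundary points. The line $\ell$ is a boundary arc joining these two points, because $\xi=s^3-s$ along $\ell$. By the Schoenflies theorem, the complement of $\ell$ in this half is a closed half-space. By symmetry $\widehat A\m\ell\cong\bR^3$.

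If $t\le0$, then $w$ is a submersion on $\widehat A$. Each of its fibres is a cylinder, which $\ell$ meets in a proper line joining the two ends. So $w:\widehat A\m\ell\to\bR$ has all fibres diffeomorphic to $\bR^2$, and again $\widehat A\m\ell\cong\bR^3$.

Smooth structures are unique in dimension $3$. Therefore $F$ is a trivial fibration over $]-1,1[$. Let $v$ be the corresponding vector field, with $dF(v)=1$. For $n>4$, take $\chi=\chi(|u|^2)\in[0,1]$, equal to $1$ near $u=0$ and to $0$ for $|u|^2\ge\frac12$. On $\{|f|\le\frac14\}$ the field $\chi v+(1-\chi)u/(2|u|^2)$ lifts $\pa/\pa t$. Along its orbits $u$ is bounded, and the first four coordinates stay in a compact arc of an orbit of $v$, since they move only while $|F|\le\frac34$. So its flow trivialises $f$.

\medskip
\noindent\textbf{The Malgrange condition holds away from $p$.}
Consider a sequence of points $\mathbf x\in\bR^n$ tending to $q\in\Hi$, along which $f\to0$ and $|\mathbf x|\,|\grad f|\to0$. Then $u\to0$, $F\to0$, and $df(v)\to0$ for any vectors $v$ of length $O(|\mathbf x|)$. We show that $q=p$, passing freely to subsequences.

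Suppose first that $(s,\xi)$ is bounded. Then $x_1$, $x_2$ and $\Delta\varphi(y)$ are bounded, so $y=O(\omega^{1/3})$. Also $|w|\to\infty$, since otherwise $\mathbf x$ would be bounded. If $D\to0$, then $g_+\to\frac1{16}$, $\Delta\to\frac5{64}$ and $\varphi(y)\to\frac45$. In that case $x_3\,\pa f/\pa x_3=-6\Delta y^2(1-y)$ does not tend to $0$, a contradiction. So $D$ is bounded away from $0$. Then $x_3=y/\sigma\to0$ and $q=p$.

Suppose now that $|(s,\xi)|\to\infty$. Then $D\to\infty$, and $\Delta\ge(\xi^2+\eta^2)/2\to\infty$. The coordinate fields
\[ \pa_y=\frac1\sigma\,\pa_{x_3},\qquad \pa_\xi=\frac1\omega\,\pa_{x_2}-\frac{x_3D_\xi}{D+x_1^2}\,\pa_{x_3} \]
have length $O(|\mathbf x|)$, because $|D_\xi|\le4\sqrt D$. So $F_y\to0$ and $F_\xi\to0$. The first limit gives $\Delta y\to0$ or $\Delta(1-y)\to0$. We also have $\Delta_\xi=O(\Delta)$ and $1-\varphi=(1-y)^2(1+2y)$. It follows that $g_+\to0$ and $\xi\to0$ in the first case, and that $g_-\to0$ and $\eta\to0$ in the second. In both cases $|s|\to\infty$, $s=o(|w|)$ and $\xi=O(|s|^3)$. Thus $x_1$, $x_2$ and $x_3$ are $o(|w|)$, and $q=p$.

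By Remark \ref{r:malg}, no point $(q,0)$ with $q\ne p$ is atypical.

\medskip
\noindent\textbf{The point $(p,0)$ is atypical.}
If $D=0$ and $f\le\frac1{32}$, then $\Delta\varphi(y)\ge\frac1{32}$ and $\Delta<8$, so $|y|$ is bounded below by a positive constant. Moreover $\sigma=(s+3)^2/\omega\le13/\omega$. Hence $|x_3|\ge c\,\omega\ge c|w|$ for a constant $c>0$, and all such points lie outside some ball $B_{\e'}(p)$.

Suppose that there is a box $N$ with $B_\e(p)\cap T_\delta\subset N\subset B_{\e'}(p)$. We may assume $\delta\le\frac1{32}$. Put $\Omega_t:=\{f\le t,\ D\ne0\}$, so that $N\subset\Omega_\delta$. For a fixed large $w>0$, consider the arc
\[ \gamma=\{s=2,\ y=1,\ u=0,\ \eta^2\le5/\omega\}. \]
On it $f=5/\omega-\eta^2$, and $x_1,x_2,x_3$ are small. So $\gamma$ lies in $B_\e(p)\cap T_\delta$ and has its ends on $X_0$. The box deforms $\gamma$ into $X_0$ with fixed ends.

Let $\cL$ be the local system with fibre $\bZ/3$ on the punctured $(s,\xi)$-plane which has monodromy $-1$ around each puncture. All homology below has coefficients in the pull-back of $\cL$. We have just shown that $\gamma$, with a non-zero coefficient, vanishes in $H_1(\Omega_\delta,\Omega_0)$.

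Let $\Omega_t^+$ and $\Omega^0_t$ be the parts of $\Omega_t$ where $y\ge0$ and $y=0$. By the Mayer--Vietoris sequence for $\{y\ge0\}$ and $\{y\le0\}$, the class of $\gamma$ lies in the image of
\begin{equation}\label{eq:mv}
H_1(\Omega^0_\delta,\Omega^0_0)\to H_1(\Omega^+_\delta,\Omega^+_0).
\end{equation}
For $0\le t\le\delta$ we have $\Omega^0_t=\{y=0,\ g_+ +|u|^2\le t\}$, since this inequality already excludes the punctures. Shrinking $\xi$ and $u$ to $0$ retracts $(\Omega^0_\delta,\Omega^0_0)$ onto the pair
\[ \big(\{s^2+\delta w^2\ge9-\delta\},\ \{|s|\ge3\}\big) \]
in the $(s,w)$-plane, on which $\cL$ is trivial. So the source of \eqref{eq:mv} is generated by the two segments $\beta_\pm=\{|s|\le3,\ w=\pm w_0\}$, with $w_0$ large.

Let $\Gamma:=\{\eta=0,\ w>0\}$. At a point with $y\ge0$ and $\eta=0$ we have $f\ge g_-=(1+s^2)/\omega$. Hence $\Omega^+_0$ misses $\Gamma$, and $\Omega^+_\delta$ misses the edge $\{\eta=w=0\}$ of $\Gamma$. The hypersurface $\Gamma$ is co-oriented by $\eta$, and $\cL$ is trivial along it. Intersection with $\Gamma$ therefore defines a homomorphism
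\[ H_1(\Omega^+_\delta,\Omega^+_0)\to\bZ/3. \]
It is non-zero on $\gamma$, which crosses $\Gamma$ once, and zero on $\beta_-$, which misses $\Gamma$.

The segment $\beta_+$ crosses $\Gamma$ at $s=-1,0,1$, with signs $-,+,-$. Each of the two bounded regions between the plane curves $\xi=0$ and $\xi=s^3-s$ contains exactly one puncture. So the trivialisations of $\cL$ along $\beta_+$ and along $\Gamma$ differ by one more sign at each successive crossing. The three contributions are thus equal, and their sum is $0$ in $\bZ/3$.

The homomorphism vanishes on the image of \eqref{eq:mv} but not on $\gamma$. This contradiction shows that $(p,0)$ is atypical, and ends the proof of Theorem \ref{t:ex}. \qed

\begin{thebibliography}{BCR}

\bibitem[Bi]{Bi} R. H. Bing, \emph{Radial engulfing}, Conference on the Topology of Manifolds (Michigan State Univ., 1967), Prindle, Weber \& Schmidt, 1968, 1--18.

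\bibitem[BCR]{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[CP]{CP} M. Coste, M. J. de la Puente, \emph{Atypical values at infinity of a polynomial function on the real plane: an erratum, and an algorithmic criterion}, J. Pure Appl. Algebra 162 (2001), 23--35.

\bibitem[DV]{DV} R. J. Daverman, G. A. Venema, \emph{Embeddings in manifolds}, Grad. Stud. Math. 106, Amer. Math. Soc., 2009.

\bibitem[DJT]{DJT} L. R. G. Dias, C. Joi\c{t}a, M. Tib\u{a}r, \emph{Atypical points at infinity and algorithmic detection of the bifurcation locus of real polynomials}, Math. Z. 298 (2021), 1545--1558.

\bibitem[Fe]{Fe} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem[Gr]{Gr} V. Grandjean, \emph{Tame functions with strongly isolated singularities at infinity: a tame version of a Parusi\'nski's theorem}, arXiv:0708.2474.

\bibitem[He]{He} J. Hempel, \emph{3-manifolds}, Ann. of Math. Stud. 86, Princeton Univ. Press, 1976.

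\bibitem[IN1]{IN1} M. Ishikawa, T. T. Nguyen, \emph{Relative homotopy groups and Serre fibrations for polynomial maps}, arXiv:2208.10055.

\bibitem[IN2]{IN2} M. Ishikawa, T. T. Nguyen, \emph{Atypical values at infinity of real polynomial maps with $2$-dimensional fibers}, arXiv:2404.12709.

\bibitem[JT]{JT} C. Joi\c{t}a, M. Tib\u{a}r, \emph{Bifurcation values of families of real curves}, Proc. Roy. Soc. Edinburgh Sect. A 147 (2017), 1233--1242.

\bibitem[Ki]{Ki} H. C. King, \emph{Topological type in families of germs}, Invent. Math. 62 (1980), 1--13.

\bibitem[LR]{LR} L\^e D. T., C. P. Ramanujam, \emph{The invariance of Milnor's number implies the invariance of the topological type}, Amer. J. Math. 98 (1976), 67--78.

\bibitem[Me]{Me} G. Meigniez, \emph{Submersions, fibrations and bundles}, Trans. Amer. Math. Soc. 354 (2002), 3771--3787.

\bibitem[MT]{MT} J. Morgan, G. Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Math. Monogr. 3, Amer. Math. Soc., 2007.

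\bibitem[Mu]{Mu} S. M\"uller, \emph{Uniform approximation of homeomorphisms by diffeomorphisms}, Topology Appl. 178 (2014), 315--319; arXiv:0901.1002.

\bibitem[Pa]{Pa} A. Parusi\'nski, \emph{On the bifurcation set of complex polynomial with isolated singularities at infinity}, Compositio Math. 97 (1995), 369--384.

\bibitem[Qu]{Qu} F. Quinn, \emph{Ends of maps, I}, Ann. of Math. 110 (1979), 275--331.

\bibitem[ST]{ST} D. Siersma, M. Tib\u{a}r, \emph{Singularities at infinity and their vanishing cycles}, Duke Math. J. 80 (1995), 771--783.

\bibitem[St]{St} J. Stallings, \emph{The piecewise-linear structure of Euclidean space}, Proc. Cambridge Philos. Soc. 58 (1962), 481--488.

\bibitem[Ti]{Ti} M. Tib\u{a}r, \emph{Polynomials and vanishing cycles}, Cambridge Tracts in Math. 170, Cambridge Univ. Press, 2007.

\bibitem[TZ]{TZ} M. Tib\u{a}r, A. Zaharia, \emph{Asymptotic behaviour of families of real curves}, Manuscripta Math. 99 (1999), 383--393.

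\bibitem[Wr]{Wr} P. Wright, \emph{Radial engulfing in codimension three}, Duke Math. J. 38 (1971), 295--298.

\end{thebibliography}

\end{document}
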